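# Short Proofs of Cox's Theorems on Homogeneous Coordinates

Claude

*Autonomous unpublished manuscript*

This paper will give short proofs of the two principal theorems of [Cox]. The first presents a toric variety $X$ as a quotient $(\mathbb C^{\Delta(1)}-Z)/G$. The second describes the automorphisms of a complete $X$ in terms of this presentation. They keep their original numbers, 2.1 and 4.2, and the second is proved without its original hypothesis that $X$ is simplicial.

The rational map $\mathbb C^{n+1}\dashrightarrow\mathbb P^n$ is undefined exactly at the origin. In §1, we start from the analogous rational map $\pi:\mathbb C^{\Delta(1)}\dashrightarrow X$ and check that it is undefined exactly on $Z$.

In §2, we prove the quotient theorem by computing the fibers of $\pi$. The proof quotes no invariant theory, and it involves no orbit closures, limits or dimension counts.

A linear map of $\mathbb C^{n+1}$ fixes the origin. In §3, we will see that for any complete $X$, a graded endomorphism of the coordinate ring maps each component of $Z$ into itself. The reason is one linear relation among the rays of the fan. This step is the main simplification. It does the work that [Cox] does with the Levi decomposition and Demazure's roots, and that [Arzhantsev et al.] does with general theorems on open sets having good quotients.

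In §4, we prove the automorphism theorem. An automorphism of $X$ is lifted by pulling back the invariant divisors, and the lift preserves $Z$ because $Z$ is where $\pi$ is undefined. The group of graded automorphisms is connected because it is open in an affine space.

We work over $\mathbb C$ and use no result of [Cox]. Apart from elementary properties of cones, the toric input consists of three textbook facts about divisors, stated in §1.

## §1. The Coordinate Map

Fix a fan $\Delta$ in a lattice $N\simeq\mathbb Z^n$ with dual $M$. Its toric variety $X$ is covered by the affine charts $X_\sigma=\operatorname{Spec}\mathbb C[\check\sigma\cap M]$ for $\sigma\in\Delta$. A ray $\rho\in\Delta(1)$ has a primitive generator $n_\rho$ and gives a prime divisor $D_\rho$. We put $\sigma(1)=\{\rho\in\Delta(1):n_\rho\in\sigma\}$. As in [Cox], the $n_\rho$ are assumed to span $N_{\mathbb R}$.

Identify $\mathbb Z^{\Delta(1)}$ with the group of divisors $D=\sum_\rho a_\rho D_\rho$, and let $A=A_{n-1}(X)$ be the group of Weil divisor classes. We need the following facts (see [Cox, Little and Schenck, Proposition 4.1.2, Theorem 4.1.3 and Proposition 4.3.3]). First, the character $\chi^m$ of $m\in M$ has divisor $D_m=\sum_\rho\langle m,n_\rho\rangle D_\rho$. Second, $m\mapsto D_m$ gives an exact sequence
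$$
0\longrightarrow M\longrightarrow\mathbb Z^{\Delta(1)}\longrightarrow A\longrightarrow0.\tag{1}
$$
Third, for $D\in\mathbb Z^{\Delta(1)}$,
$$
\{f\in\mathbb C(X)^*:D+\operatorname{div}f\ge0\}\cup\{0\}=\bigoplus_{D+D_m\ge0}\mathbb C\,\chi^m.\tag{2}
$$
Recall also that a homomorphism from a subgroup of an abelian group to $\mathbb C^*$ extends to the whole group, since $\mathbb C^*$ is divisible.

The homogeneous coordinate ring is $S=\mathbb C[x_\rho:\rho\in\Delta(1)]$. We give the Laurent monomial $x^D=\prod_\rho x_\rho^{a_\rho}$ the degree $[D]\in A$, so that $S=\bigoplus_{\alpha\in A}S_\alpha$. The group
$$
G=\operatorname{Hom}(A,\mathbb C^*)=\{t\in(\mathbb C^*)^{\Delta(1)}:t^{D_m}=1\text{ for all }m\in M\}
$$
acts on $\mathbb C^{\Delta(1)}$ by coordinatewise multiplication. Since $g^*x^D=g([D])\,x^D$ and $G$ separates the elements of $A$, the graded pieces are the simultaneous eigenspaces of $G$.

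For $t\in\mathbb C^{\Delta(1)}$, let $I(t)=\{\rho:t_\rho=0\}$, and set
$$
U_\sigma=\{t:I(t)\subset\sigma(1)\},\qquad U=\bigcup_{\sigma\in\Delta}U_\sigma,\qquad Z=\mathbb C^{\Delta(1)}-U.
$$
Thus $U_\sigma$ is the affine open set where $\prod_{\rho\notin\sigma(1)}x_\rho\ne0$, and $Z$ is the exceptional set of [Cox].

Define a rational map $\pi:\mathbb C^{\Delta(1)}\dashrightarrow X$ by $\pi^*\chi^m=x^{D_m}$. It is $G$-invariant, and it is dominant because $m\mapsto D_m$ is injective. We will regard $\mathbb C(X)$ as a subfield of the fraction field of $S$ by means of $\pi^*$. By (1), the Laurent monomials of degree zero are then exactly the $\chi^m=x^{D_m}$.

**Lemma 1.1.** *The map $\pi$ is defined at $t$ with value in $X_\sigma$ if and only if $t\in U_\sigma$. Hence $U$ is the domain of definition of $\pi$, and $\pi^{-1}(X_\sigma)=U_\sigma$.*

**Proof.** The first condition says that $x^{D_m}$ is regular at $t$ for every $m\in\check\sigma\cap M$. This means that $\langle m,n_\rho\rangle\ge0$ for all such $m$ and all $\rho\in I(t)$. Since $\sigma$ is the dual of $\check\sigma$, it is equivalent to $I(t)\subset\sigma(1)$. ∎

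This description of $U$ is known (see, for example, [Brown and Buczyński]). It is usually recorded after the quotient theorem, whereas we take it as the starting point.

## §2. The Quotient Construction

**Theorem 2.1.** *Let $X$ be a toric variety as in §1. Then:*

*(i) $U=\mathbb C^{\Delta(1)}-Z$ is stable under $G$.*

*(ii) $\pi:U\to X$ is a categorical quotient by $G$.*

*(iii) $\pi$ is a geometric quotient if and only if $\Delta$ is simplicial.*

Here *categorical* means that every $G$-invariant morphism from $U$ factors uniquely through $\pi$. *Geometric* means that $\pi$ is onto, $X$ has the quotient topology, $\mathcal O_X=(\pi_*\mathcal O_U)^G$, and every fiber is one orbit.

The theorem is from [Cox], which credits related results to Audin, Batyrev, Fine and Musson. For (ii), we use Cox's computation of the invariants and write out the classical argument of taking degree zero parts.

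The saving is in (iii). The proofs in [Cox] and [Cox, Little and Schenck, Theorem 5.1.11] decide when all orbits are closed and then appeal to invariant theory. The proof in [A'Campo-Neuen, Hausen and Schröer, §3] passes through $\mathbb Q$-Cartier divisors, principal bundles and semicontinuity of fiber dimension. Of these arguments we keep only Cox's device of extending a character, which applies at once in the smallest chart containing the point.

**Proof of Theorem 2.1.** Part (i) holds because $I(g\cdot t)=I(t)$.

For (ii), fix $\sigma$ and let $R=\mathbb C[U_\sigma]$. A basis of $R$ is given by the $x^D$ with $a_\rho\ge0$ for $\rho\in\sigma(1)$, so
$$
R^G=R_0=\mathbb C[\check\sigma\cap M].
$$
Localizing at elements of $R_0$ and using Lemma 1.1, we get $\mathcal O_X=(\pi_*\mathcal O_U)^G$.

Let $W\subset U_\sigma$ be closed and $G$-stable, so that its ideal $J$ is graded. A point of $X_\sigma$ with maximal ideal $\mathfrak p$ lies outside $\pi(W)$ exactly when $1\in J+\mathfrak pR$. Taking degree zero parts, this is equivalent to $1\in J_0+\mathfrak p$. Hence $\pi(W)=\mathbf V(J_0)$ is closed. The case $W=U_\sigma$ shows that $\pi$ is onto. It follows that a subset of $X$ with closed preimage is closed, so $X$ has the quotient topology.

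Now let $f:U\to Y$ be a $G$-invariant morphism, and cover $Y$ by affine open sets $Y_i$. The ideals $J_i$ of the sets $U_\sigma-f^{-1}(Y_i)$ are graded and have no common zero. So $1$ is a finite sum $\sum h_i$ with $h_i\in J_i$, and we may take the $h_i$ of degree zero. The open sets $\{h_i\ne0\}$ cover $X_\sigma$, and $f^*$ maps $\mathbb C[Y_i]$ into $(R_{h_i})^G=(R_0)_{h_i}$. Thus $f$ factors through $\pi$ locally on $X$. A factorization over an open set is unique, because $\pi$ is onto and $\mathcal O_X\to\pi_*\mathcal O_U$ is injective. The local factorizations therefore glue, which proves (ii).

For (iii), it remains to decide when the fibers are orbits. Suppose that $\Delta$ is simplicial and $\pi(s)=\pi(t)$. Any set of rays of a simplicial cone spans a face, so $I(t)=\sigma(1)$ for some $\sigma\in\Delta$. Lemma 1.1 gives $s\in U_\sigma$, that is, $I(s)\subset I(t)$. By symmetry $I(s)=I(t)$.

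Consider the homomorphism $D\mapsto s^D/t^D$ on the group generated by the $D_\rho$ with $\rho\notin\sigma(1)$. If $D_m$ is in this group, then $m\in\sigma^\perp$, so $\chi^m$ is regular on $X_\sigma$ and $s^{D_m}=t^{D_m}$. By (1), the homomorphism descends to a subgroup of $A$, and so extends to some $g\in G$. Then $s=g\cdot t$.

Conversely, suppose that $\sigma\in\Delta$ is not simplicial. For $I\subset\sigma(1)$, let $e_I\in U_\sigma$ have coordinates $0$ on $I$ and $1$ elsewhere. For $m\in\check\sigma\cap M$, the value of $x^{D_m}$ at $e_I$ is $1$ if $m$ vanishes on $\{n_\rho:\rho\in I\}$, and $0$ otherwise. So $\pi(e_I)$ depends only on the linear span of these vectors. Some proper subset $I\subset\sigma(1)$ has the same span as $\sigma(1)$. Then $e_I$ and $e_{\sigma(1)}$ lie in one fiber. They lie in different orbits, because their sets of zero coordinates differ. ∎

## §3. The Exceptional Set

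In this section $X$ is complete, so the cones of $\Delta$ cover $N_{\mathbb R}$. A *relation* is a real vector $b=(b_\rho)$ with $\sum_\rho b_\rho n_\rho=0$. It assigns to $x^D$ the *weight* $\sum_\rho a_\rho b_\rho$. Every $x^{D_m}$ has weight zero, so by (1), monomials of equal degree have equal weight.

A *primitive collection* is a subset $P\subset\Delta(1)$ which is contained in no $\sigma(1)$ and is minimal with this property. By the definition of $U$, the set $Z$ is the union of the subspaces $\mathbf V(x_\rho:\rho\in P)$ over all primitive collections $P$.

**Lemma 3.1.** *Let $X$ be complete. Then:*

*(i) Each $S_\alpha$ is finite dimensional, and $S_0=\mathbb C$.*

*(ii) For each primitive collection $P$, there is a relation $b$ with $P=\{\rho:b_\rho>0\}$.*

Part (i) is standard. The relation in (ii) is the primitive relation of [Batyrev], and its signs were determined for non-smooth fans in [Cox and von Renesse, Lemma 1.8]. We include their argument.

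**Proof.** (i) The vector $-\sum_\rho n_\rho$ is a nonnegative combination of the $n_\rho$. This gives a relation with every $b_\rho>0$. For this relation, only finitely many monomials of $S$ have a given weight, and only $1$ has weight zero.

(ii) The vector $v=\sum_{\rho\in P}n_\rho$ lies in some $\tau\in\Delta$. Write $v=\sum_\rho c_\rho n_\rho$, with $c_\rho\ge0$ and $c_\rho=0$ outside $\tau(1)$. Subtracting gives a relation with $b_\rho=1-c_\rho$ on $P$ and $b_\rho=-c_\rho$ elsewhere. We must show that $c_\rho<1$ on $P$.

Suppose that $c_{\rho_0}\ge1$ for some $\rho_0\in P$. Then $n_{\rho_0}$ and $v-n_{\rho_0}$ both lie in $\tau$. By minimality, $P-\{\rho_0\}\subset\sigma(1)$ for some $\sigma$. Thus $v-n_{\rho_0}=\sum_{\rho\in P-\{\rho_0\}}n_\rho$ is a sum of vectors of $\sigma$, and it lies in the face $\sigma\cap\tau$. Each summand therefore lies in that face. This gives $P\subset\tau(1)$, a contradiction. ∎

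**Proposition 3.2.** *Let $X$ be complete, and let $\psi:\mathbb C^{\Delta(1)}\to\mathbb C^{\Delta(1)}$ be a morphism such that $\psi^*:S\to S$ preserves degrees. Then $\psi(Z)\subset Z$.*

**Proof.** Take a primitive collection $P$ and its relation $b$. For $\rho\in P$, every monomial of $\psi^*x_\rho$ has weight $b_\rho>0$. It must therefore contain a variable of positive weight, that is, a variable indexed by $P$. So $\psi^*$ maps the ideal $\langle x_\rho:\rho\in P\rangle$ into itself, and $\psi$ maps its zero set into itself. ∎

I have not seen this application of primitive relations elsewhere.

## §4. Automorphisms

The following groups are the analogs for $X$ of $GL(n+1,\mathbb C)$.

**Definition 4.1.** *We write $\widetilde{\operatorname{Aut}}(X)$ for the normalizer and $\widetilde{\operatorname{Aut}}{}^0(X)$ for the centralizer of $G$ in $\operatorname{Aut}(U)$. We write $\operatorname{Aut}_g(S)$ for the group of degree-preserving $\mathbb C$-algebra automorphisms of $S$.*

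If $\psi\in\widetilde{\operatorname{Aut}}(X)$, then $\pi\psi$ is $G$-invariant. By Theorem 2.1, $\pi\psi=\phi\pi$ for a unique morphism $\phi:X\to X$. By uniqueness, $\psi\mapsto\phi$ respects composition and the identity, so it is a homomorphism $\widetilde{\operatorname{Aut}}(X)\to\operatorname{Aut}(X)$.

**Theorem 4.2.** *Let $X$ be a complete toric variety. Then:*

*(i) $\widetilde{\operatorname{Aut}}(X)$ is an affine algebraic group with identity component $\widetilde{\operatorname{Aut}}{}^0(X)$. Its dimension is $\sum_\rho\dim S_{\deg(x_\rho)}$.*

*(ii) The sequence $1\to G\to\widetilde{\operatorname{Aut}}(X)\to\operatorname{Aut}(X)\to1$ is exact.*

*(iii) The map $\psi\mapsto(\psi^{-1})^*$ is an isomorphism $\widetilde{\operatorname{Aut}}{}^0(X)\simeq\operatorname{Aut}_g(S)$.*

The smooth case goes back to [Demazure], and the simplicial case is in [Cox] and its erratum. Cox finds the Levi decomposition of $\operatorname{Aut}_g(S)$, generates this group by a torus and root subgroups, and checks that the generators preserve $Z$. He lifts the automorphisms acting trivially on $A$, and reaches the others by conjugacy of maximal tori.

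The simplicial hypothesis is known to be unnecessary. The treatment in [Sancho, Moreno and Sancho] uses the automorphism group scheme and its Lie algebra. The shortest earlier route I know is [Arzhantsev et al., §2], which covers all Mori dream spaces. It lifts automorphisms to the Cox sheaf, quotes theorems of Białynicki-Birula and Święcicka on open sets with good quotients, and takes the connectedness of $\operatorname{Aut}_g(S)$ as a separate input.

None of this machinery appears below, but we borrow two ideas. The rescaling in Lemma 4.4 is Cox's, and [Arzhantsev et al.] uses such a correction for arbitrary automorphisms (see also [Arzhantsev and Gaifullin, Theorem 5.1] for lifting in the affine case). The representation on finitely many graded pieces, used for (i), occurs in Cox's erratum and in [Arzhantsev et al.].

Two elementary remarks will be used. First, every point of $Z$ has at least two zero coordinates, so the ring of regular functions on $U$ is $S$. Hence every automorphism of $U$ extends uniquely to an automorphism of $\mathbb C^{\Delta(1)}$. Second, a surjective endomorphism of the Noetherian ring $S$ is an automorphism.

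**Lemma 4.3.** *If $\psi\in\operatorname{Aut}(U)$ and $\pi\psi=\pi$, then $\psi\in G$.*

**Proof.** By Lemma 1.1, $\psi$ preserves every $U_\sigma$. So it preserves $U_\rho-U_{\{0\}}$, and its extension preserves the closure $\mathbf V(x_\rho)$ of this set. Thus $\psi^*x_\rho$ generates the ideal $\langle x_\rho\rangle$, and $\psi^*x_\rho=t_\rho x_\rho$ for some $t_\rho\in\mathbb C^*$. Since $\psi^*$ fixes every $x^{D_m}$, we have $t^{D_m}=1$ for all $m$, so $t\in G$. ∎

**Lemma 4.4.** *For every $\phi\in\operatorname{Aut}(X)$, there is $\psi\in\operatorname{Aut}(U)$ with $\pi\psi=\phi\pi$.*

**Proof.** Let $H$ be the multiplicative group of fractions $x^Df$, where $D\in\mathbb Z^{\Delta(1)}$ and $f\in\mathbb C(X)^*$. Attach to such a fraction the Weil divisor
$$
\delta(x^Df)=D+\operatorname{div}f
$$
on $X$. This is well defined, since a Laurent monomial lying in $\mathbb C(X)$ is $G$-invariant and hence is some $x^{D_m}=\chi^m$, whose divisor is $D_m$. By (1), the homomorphism $\delta$ maps onto the group of all Weil divisors. By (2), $\delta(h)\ge0$ implies $h\in S$. In particular, the kernel of $\delta$ consists of units of $S$, so it is $\mathbb C^*$.

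Choose $u_\rho\in H$ with $\delta(u_\rho)=\phi^*D_\rho$. These are polynomials. For $m\in M$, the fractions $\phi^*\chi^m$ and $u^{D_m}$ both have divisor $\phi^*D_m$. Their ratio therefore defines a homomorphism $M\to\mathbb C^*$. Extend it to $\mathbb Z^{\Delta(1)}$ and multiply each $u_\rho$ by its value on $D_\rho$. Then
$$
u^{D_m}=\phi^*\chi^m\qquad\text{for all }m\in M.\tag{3}
$$

Define $\psi:\mathbb C^{\Delta(1)}\to\mathbb C^{\Delta(1)}$ by $\psi^*x_\rho=u_\rho$. To see that $\psi$ is invertible, fix $\rho$ and choose $h=x^Df\in H$ with $\delta(h)=\phi(D_\rho)$. Then $h\in S$, and $f$ is a linear combination of characters by (2). So (3) gives $\psi^*h=u^D\phi^*f$, whose divisor is $\phi^*\delta(h)=D_\rho$. Hence $\psi^*h$ is a nonzero constant times $x_\rho$. Thus $\psi^*$ is onto, and $\psi$ is an automorphism.

Equation (3) says that $\pi\psi=\phi\pi$ as rational maps. By Lemma 1.1, the domain of the left side is $\psi^{-1}(U)$ and the domain of the right side is $U$. So $\psi$ preserves $U$. ∎

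**Proof of Theorem 4.2.** We begin with (ii), which does not need completeness. The kernel is $G$ by Lemma 4.3. Given $\phi\in\operatorname{Aut}(X)$, take $\psi$ as in Lemma 4.4. For $g\in G$, both $\psi g\psi^{-1}$ and $\psi^{-1}g\psi$ leave $\pi$ unchanged, so they lie in $G$ by Lemma 4.3. Hence $\psi\in\widetilde{\operatorname{Aut}}(X)$, and $\psi$ maps to $\phi$.

For (iii), an automorphism $\psi$ of $\mathbb C^{\Delta(1)}$ commutes with $G$ exactly when $\psi^*$ preserves each eigenspace $S_\alpha$. Every such $\psi$ preserves $U$, by Proposition 3.2 applied to $\psi$ and $\psi^{-1}$. Since automorphisms of $U$ extend uniquely to $\mathbb C^{\Delta(1)}$, this proves (iii).

For (i), consider the spaces
$$
V=\sum_\rho S_{\deg(x_\rho)}\subset S,\qquad E=\prod_\rho S_{\deg(x_\rho)},
$$
which are finite dimensional by Lemma 3.1. A point of $E$ is the same as a graded endomorphism $\theta$ of $S$, given by its values on the variables. The map $E\to\operatorname{End}(V)$ sending $\theta$ to $\theta|_V$ is a morphism. It has a linear left inverse, which reads off the component of degree $\deg(x_\rho)$ in the image of each $x_\rho$. It is therefore a closed embedding.

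Since $V$ generates $S$, an endomorphism $\theta\in E$ is an automorphism exactly when $\theta|_V$ is invertible. Thus
$$
\operatorname{Aut}_g(S)=E\cap GL(V).
$$
This group is closed in $GL(V)$, and it is a nonempty open subset of the affine space $E$. So it is a connected affine algebraic group of dimension $\dim E$.

Finally, let $\psi\in\widetilde{\operatorname{Aut}}(X)$. As $\psi$ normalizes $G$, the map $\psi^*$ permutes the nonzero eigenspaces $S_\alpha$. It fixes $S_0=\mathbb C$, so it preserves the ideal $\mathfrak m=\bigoplus_{\alpha\ne0}S_\alpha$, which is generated by the variables. The spaces $S_{\deg(x_\rho)}$ are exactly the graded pieces contained in $\mathfrak m$ but not in $\mathfrak m^2$. Hence $\psi^*$ permutes these finitely many spaces, and it preserves each of them exactly when it is graded.

It follows that $\psi\mapsto(\psi^{-1})^*|_V$ embeds $\widetilde{\operatorname{Aut}}(X)$ in $GL(V)$, and by (iii) the image contains $\operatorname{Aut}_g(S)$ with finite index. The image is a finite union of cosets of this closed connected subgroup. It is therefore closed and has that subgroup as its identity component. This proves (i). ∎
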